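\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}

\title{\bfseries A Short Proof of the B-Free Graphs Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $\cB$-free if neither it nor its complement has an induced
bipartite subgraph on six vertices with a perfect matching. Litjens, Polak and
Sivaraman conjectured that $\alpha(G)+\omega(G)\ge |V(G)|-1$ for all such
graphs, and Frijio recently gave a computer-assisted proof. A short proof
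without computation is given here. Up to complementation, a smallest
counterexample has a maximum stable set in which every vertex has a private
neighbour. These neighbours form a maximum clique, and at most one vertex can
lie outside the two sets.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $n(G)$, $\alpha(G)$ and
$\omega(G)$ stand for the order, stability number and clique number of $G$.
A graph is \emph{sum-perfect} if $\alpha(H)+\omega(H)\ge n(H)$ for each of its
induced subgraphs $H$. Litjens, Polak and Sivaraman \cite{LPS} showed that
this property has exactly twenty-seven minimal obstructions. All but three of
them belong to the family
\[
 \cB=\{H:\ n(H)=6,\ \text{$H$ or $\overline H$ is bipartite with a perfect
 matching}\}.
\]
A graph is \emph{$\cB$-free} if none of its induced subgraphs lies in $\cB$.
In other words, no two disjoint stable triples are matched by three edges, and
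no two disjoint triangles are matched by three nonedges. This property passes
to induced subgraphs and to complements.

The following statement is \cite[Conjecture~3.1]{LPS}. It was first proved by
Frijio \cite{Frijio}, who calls it the \emph{B-Free Graphs Conjecture}. The
five-cycle shows that the bound is sharp.

\begin{theorem}\label{thm:main}
Every $\cB$-free graph $G$ satisfies
\[
 \alpha(G)+\omega(G)\ge n(G)-1.
\]
\end{theorem}

The proof in \cite{Frijio} uses a core--corona matching lemma \cite{LM} and
double counting to bound a smallest counterexample by fourteen vertices. It
then eliminates twenty-one cases with integer programming and SAT solvers. We
keep the opening observations of that proof: in a smallest counterexample the
maximum stable sets have no common vertex, and any two of them differ by an
exchange of at most two vertices. Everything after that point is replaced by a
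direct argument. We find an induced \emph{thin spider}, that is, a clique with
one pendant vertex attached to each of its vertices; the name comes from the
theory of $P_4$-sparse graphs (see \cite{JO}). The only results used without
proof are Hall's theorem \cite{Hall} and the Ramsey number $R(3,3)=6$.

The argument has three steps. Section~\ref{sec:exchange} proves the opening
observations, Section~\ref{sec:reduction} constructs the spider, and
Section~\ref{sec:exclusion} shows that it misses at most one vertex.

\section{Exchanges in a smallest counterexample}\label{sec:exchange}

Write $N(X)$ for the set of vertices with a neighbour in $X$. The first lemma
slightly extends \cite[Corollary~2.2]{Frijio}, in that $T$ need not be
maximum. The matching in its proof is that of Berge's maximum stable set lemma
(see \cite{LM}).

\begin{lemma}\label{lem:exchange}
Let $G$ be $\cB$-free. If $S$ is a maximum stable set, then $G-S$ has no
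stable triple; that is, $|T\setminus S|\le2$ for every stable set $T$. If $K$
is a maximum clique, then $G-K$ has no triangle.
\end{lemma}

\begin{proof}
Suppose that $U$ is a stable triple disjoint from $S$. For each
$X\subseteq U$ the set $(S\setminus N(X))\cup X$ is stable, so
$|N(X)\cap S|\ge|X|$. By Hall's theorem, $U$ can be matched into $S$. Then $U$
and its three partners induce a member of $\cB$, a contradiction. The second
assertion is the first applied to $\overline G$.
\end{proof}

Suppose that Theorem~\ref{thm:main} fails. Take a counterexample $G$ of least
order $n$, and write $a=\alpha(G)$ and $w=\omega(G)$, so that $n\ge a+w+2$.
Since $\overline G$ is also a counterexample, we may take $a\ge w$. An
edgeless graph satisfies the theorem, so $w\ge2$ and $n\ge6$. As $R(3,3)=6$,
there is a stable triple or a triangle, and therefore
\begin{equation}\label{eq:size}
 a\ge\max\{w,3\}.
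\end{equation}
Moreover,
\begin{equation}\label{eq:core}
 \text{every vertex is missed by some maximum stable set.}
\end{equation}
Indeed, if $v$ lay in all of them, then
$\alpha(G-v)+\omega(G-v)\le a-1+w\le n(G-v)-2$, and $G-v$ would be a smaller
counterexample.

In the next two sections we show that $n\le a+w+1$, using only
$\cB$-freeness, \eqref{eq:size} and \eqref{eq:core}.

\section{Reduction to a thin spider}\label{sec:reduction}

Let $S$ be a maximum stable set. A \emph{private neighbour} of $s\in S$ is a
vertex whose only neighbour in $S$ is $s$. If $T$ is a maximum stable set with
$S\setminus T=\{s\}$, then the vertex of $T\setminus S$ is a private neighbour
of $s$: it has a neighbour in $S$ because $S$ is maximum, and it has none in
$S\cap T$.

\begin{proposition}\label{prop:private}
The graph $G$ has a maximum stable set $S$ in which every vertex has a private
neighbour.
\end{proposition}

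\begin{proof}
Choose maximum stable sets $A$ and $B$ whose intersection $C$ is as small as
possible. By Lemma~\ref{lem:exchange}, $|C|\ge a-2\ge1$. For each $c\in C$,
use \eqref{eq:core} to choose a maximum stable set $T_c$ missing $c$, and put
\[
 P_c=T_c\cap\bigl((A\cup B)\setminus C\bigr).
\]
The set $T_c$ meets each of $A$ and $B$ in at least $|C|$ vertices, but it
misses $c$. Hence $P_c$ meets both $A\setminus C$ and $B\setminus C$. Also
$C\cup P_c$ is stable, because no vertex of $C$ has a neighbour in $A\cup B$.
Thus $|C|+|P_c|\le a$. It follows that $|C|=a-2$, and that $P_c$ consists of
exactly one vertex of $A\setminus C$ and one of $B\setminus C$. The inequality
$|T_c\cap A|\ge|C|$ now gives
\begin{equation}\label{eq:trace}
 T_c\cap C=C\setminus\{c\}\qquad\text{for every }c\in C.
\end{equation}

Fix $c\in C$, and name the vertices so that
\[
 P_c=\{p,q\},\qquad A=C\cup\{p,q'\},\qquad B=C\cup\{p',q\}.
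\]
We claim that the maximum stable set $S=C\cup\{p,q\}$ is as required.
Comparing $S$ with $B$ and with $A$ shows that $p'$ is a private neighbour of
$p$, and that $q'$ is a private neighbour of $q$.

Now let $d\in C$. Since $pp'$ and $qq'$ are edges, $P_d$ is either $\{p,q\}$
or $\{p',q'\}$. In the second case $d\ne c$, and by \eqref{eq:trace} the set
$T_c\setminus T_d$ contains $d$, $p$ and $q$, contrary to
Lemma~\ref{lem:exchange}. So $P_d=\{p,q\}$. Then $S\setminus T_d=\{d\}$ by
\eqref{eq:trace}, and $d$ has a private neighbour as well.
\end{proof}

Fix such a set $S=\{s_1,\ldots,s_a\}$. Choose a private neighbour $k_i$ of
each $s_i$, and put $K=\{k_1,\ldots,k_a\}$. The vertices $k_i$ are distinct
and lie outside $S$, and $s_ik_j$ is an edge exactly when $i=j$.

\begin{corollary}\label{cor:spider}
The set $K$ is a maximum clique. In particular, $w=a$.
\end{corollary}

\begin{proof}
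Suppose that $k_i$ and $k_j$ are distinct and nonadjacent. Since $a\ge3$,
there is a third index $\ell$. The stable triples
\[
 \{k_i,k_j,s_\ell\}\quad\text{and}\quad\{s_i,s_j,k_\ell\}
\]
are matched by the edges $k_is_i$, $k_js_j$ and $s_\ell k_\ell$, contrary to
$\cB$-freeness. Hence $K$ is a clique, and $|K|=a\ge w$ by \eqref{eq:size}.
\end{proof}

\section{Exclusion of two further vertices}\label{sec:exclusion}

We first record how a single vertex attaches to the spider on $S\cup K$.

\begin{lemma}\label{lem:attach}
If $x\notin S\cup K$ is nonadjacent to $k_i$, then $x$ is adjacent to $s_j$
for every $j\ne i$.
\end{lemma}

\begin{proof}
The set $(S\setminus\{s_i\})\cup\{k_i\}$ is a maximum stable set, so it
contains a neighbour of $x$. This neighbour is some $s_\ell$ with $\ell\ne i$.
Suppose that $x$ is nonadjacent to $s_j$, where $j\ne i$. Then $i,j,\ell$ are
distinct, and the stable triples
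\[
 \{x,k_i,s_j\}\quad\text{and}\quad\{s_\ell,s_i,k_j\}
\]
are matched by the edges $xs_\ell$, $k_is_i$ and $s_jk_j$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:one}
At most one vertex of $G$ lies outside $S\cup K$.
\end{proposition}

\begin{proof}
Suppose that $x$ and $y$ are two such vertices. As $K$ is a maximum clique,
$x$ has a nonneighbour $k_i$ and $y$ has a nonneighbour $k_j$. Choose
$\ell\notin\{i,j\}$. By Lemma~\ref{lem:attach}, both $x$ and $y$ are adjacent
to $s_\ell$.

We now apply both parts of Lemma~\ref{lem:exchange}. Since $G-K$ has no
triangle, $x$ and $y$ are nonadjacent. Since $G-S$ has no stable triple,
$yk_i$ and $xk_j$ are edges. In particular $i\ne j$, so
Lemma~\ref{lem:attach} gives the edges $xs_j$ and $ys_i$. Thus
\[
 \{x,s_j,k_j\}\quad\text{and}\quad\{y,k_i,s_i\}
\]
are disjoint triangles matched by the nonedges $xy$, $s_jk_i$ and $k_js_i$,
a contradiction.
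\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, Section~\ref{sec:exchange} provides a $\cB$-free graph
with $n\ge a+w+2$ that satisfies \eqref{eq:size} and \eqref{eq:core}. But
Proposition~\ref{prop:one} and Corollary~\ref{cor:spider} give
$n\le|S|+|K|+1=a+w+1$.
\end{proof}

\begin{remark}
The spider also recovers the fact, proved in \cite{LPS}, that $C_5$, $H_{26}$
and $H_{27}=\overline{H_{26}}$ are the only minimal obstructions to
sum-perfection outside $\cB$. Such an obstruction is $\cB$-free, has
$n=a+w+1$, and keeps both $a$ and $w$ when any vertex is deleted. Assume
$a\ge w$. If $a\le2$, then $a=w=2$ and the graph is $C_5$. Otherwise
\eqref{eq:size} and \eqref{eq:core} hold, so the graph consists of the spider
and one vertex $x$, which we may assume nonadjacent to $k_a$. For $i<a$, a
maximum clique missing $k_i$ must contain $x$. It therefore misses $k_a$ too,
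and so contains some $s_j$. This forces the clique to be $\{x,s_j,k_j\}$, with
$a=3$ and $\{i,j\}=\{1,2\}$. Hence $x$ is adjacent to $s_1,k_1,s_2,k_2$. Only
the pair $xs_3$ is undecided, and the two choices give $H_{26}$ and $H_{27}$.
\end{remark}

\section*{Data and code availability}

No data or code are needed for the proof.

\end{document}
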